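\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Projections and relative hyperbolicity: a short proof]{A short proof of the projection characterization of relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the definitions, of Sisto's characterization of asymptotically tree-graded spaces in terms of projections. The same argument yields his distance formula for relatively hyperbolic groups.
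\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this note is to simplify the proof of the main result of \cite{Si-proj}: a geodesic metric space is asymptotically tree-graded with respect to a collection $\calP$ of subsets if and only if $\calP$ is asymptotically transverse-free and admits an almost-projection system. The terms are explained in Definitions \ref{atg}, \ref{aps} and \ref{atf}, and the result is Theorem \ref{main}. Other metric characterizations can be found in \cite{DS,Dr,Si-metric}.

In \cite{Si-proj}, the ``only if'' part rests on the theory developed in \cite[Section 4]{DS}, in particular on saturations of geodesics, and on a series of estimates for quasi-geodesics. The ``if'' part approximates geodesics of an asymptotic cone by quasi-geodesics, and then uses a quantitative Morse lemma and the characterization of tree-graded spaces from \cite{Si-tg}. We need none of these tools, and no quasi-geodesics. The only facts quoted without proof are the elementary properties of ultralimits listed in Convention \ref{cones}.

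The ``only if'' part comes from one minimal counterexample argument, Proposition \ref{key}. Suppose that two paths move away from $P\in\calP$ at linear speed and come near a common point, or near another element of $\calP$. Unless they start close together, one asymptotic cone shows that they already did so at an earlier time. This gives the projections. The argument also applies when $P$ is an almost-transverse geodesic, and then it gives thin triangles. For the ``if'' part, we observe that thinness of degenerate triangles forces the relevant geodesics of a cone to be limits of geodesics.

Proposition \ref{key} also leads to the distance formula of \cite{Si-proj}, without the BCP property or the results of \cite{Hr} used there. (Another proof is in \cite[Section 9]{BHS}.) Let $G$ be a relatively hyperbolic group, $\calP$ the set of its peripheral left cosets, $\pi_P$ a closest point projection to $P\in\calP$, and $\hat G$ the coned-off graph. Set $\{\{t\}\}_L=t$ for $t>L$ and $\{\{t\}\}_L=0$ for $t\leq L$. The notation $a\approx_{\lambda,\mu}b$ stands for $a/\lambda-\mu\leq b\leq\lambda a+\mu$.

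\begin{thm}[Sisto]\label{distform}
For every sufficiently large $L$ there are $\lambda,\mu$ such that, for all $x,y\in G$,
$$d(x,y)\approx_{\lambda,\mu}\sum_{P\in\calP}\big\{\big\{d(\pi_P(x),\pi_P(y))\big\}\big\}_L+d_{\hat G}(x,y).$$
\end{thm}

Several ingredients are known, and are reproved for completeness. Lemma \ref{germ} is a variant of basic facts from \cite[Section 2]{DS} and \cite[Section 2]{Si-tg}. Lemma \ref{gate} is the standard bounded geodesic image property, see \cite{Si-proj,ACGH}. The first half of the proof of the ``if'' part follows \cite{Si-proj,Si-tg}. Deducing thinness from contraction is classical, compare \cite{MM}. Treating a transverse geodesic as an extra piece is a metric analogue of Osin's enlargement of a peripheral structure by an elementary subgroup \cite{Os}. Contracting geodesics are related to the coned-off graph also in \cite{Zb}.

\section{Background on tree-graded spaces}

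Geodesics have unit speed, and $[x,y]$ is a geodesic from $x$ to $y$. We write $N_r(A)$ for the closed $r$-neighborhood of $A$, and set $\diam\emptyset=0$. A geodesic triangle or bigon is \emph{simple} if it is an embedded circle. A bigon is regarded as a triangle by subdividing a side.

\begin{defn}[\cite{DS}]
Let $Y$ be a complete geodesic space with a family of closed geodesic subsets, the \emph{pieces}. Then $Y$ is \emph{tree-graded} if
\begin{itemize}
\item[$(T_1)$] distinct pieces have at most one common point, and
\item[$(T_2)$] every simple geodesic triangle lies in a piece.
\end{itemize}
\end{defn}

\begin{conv}\label{cones}
From now on $X$ is a geodesic space and $\calP$ is a collection of non-empty subsets of $X$. Limits, the symbol $o(r_n)$ and the words ``almost every $n$'' refer to a fixed non-principal ultrafilter on $\N$. Given basepoints $p_n\in X$ and scaling factors $r_n\to\infty$, the \emph{asymptotic cone} $C(X,(p_n),(r_n))$ is the ultralimit of the pointed spaces $(X,d/r_n,p_n)$. It is complete and geodesic. If the limit $A=\lim P_n$ of a sequence of subsets is non-empty, then it is closed, and the distance from $x=\lim x_n$ to $A$ is attained and equals $\lim d(x_n,P_n)/r_n$. A non-empty limit of geodesic segments is a geodesic segment, ray or line.
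\end{conv}

\begin{defn}[\cite{DS}]\label{atg}
$X$ is \emph{asymptotically tree-graded} with respect to $\calP$ if each of its asymptotic cones is tree-graded, the pieces being the non-empty sets $\lim P_n$ with $P_n\in\calP$. Here $(T_1)$ means that $\lim P_n$ and $\lim Q_n$ have at most one common point whenever $P_n\neq Q_n$ for almost every $n$.

A finitely generated group is \emph{hyperbolic relative to} subgroups $H_1,\dots,H_m$ if its Cayley graphs are asymptotically tree-graded with respect to the left cosets of these subgroups.
\end{defn}

\begin{rem}
This is the usual reading of $(T_1)$, spelled out in \cite[Definition 2.19]{Si-tg}. It excludes examples such as $X=\mathbb R$, $\calP=\{\mathbb R,\mathbb Z\}$. As in \cite{Si-proj}, the pieces need not cover the cones. They do so exactly when the union of $\calP$ is coarsely dense in $X$.
\end{rem}

\subsection{Geodesics leaving a piece}
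Let $Y$ be tree-graded. A geodesic \emph{starts in} a piece if a non-trivial initial segment of it lies in that piece. For non-trivial geodesics $\alpha,\beta$ with the same initial point, write $\alpha\sim\beta$ if they start in a common piece, or if $\alpha(t)=\beta(t)$ for arbitrarily small $t>0$.

\begin{lemma}\label{germ}
Let $A$ be a piece and $U$ a connected component of $Y\setminus A$. Let $\alpha,\beta$ be non-trivial geodesics with initial points in $A$ and all other points in $U$. Then $\alpha(0)=\beta(0)$ and $\alpha\sim\beta$. Moreover, if $\beta$ starts in a piece, then $\alpha$ starts in the same piece.
\end{lemma}

\begin{proof}
Set $p=\alpha(0)$. We make three observations about non-trivial geodesics $\gamma,\gamma',\gamma''$ issuing from $p$.

(a) \emph{If $\gamma\sim\gamma'$ and $\gamma'$ starts in the piece $B$, then so does $\gamma$.} In view of $(T_1)$, it suffices to show that a geodesic with endpoints in $B$ stays in $B$. If it did not, some subsegment would leave $B$ and meet it only at its two endpoints. With a geodesic in $B$, this subsegment would form a simple bigon. The piece containing the bigon would be $B$ by $(T_1)$, which is absurd.

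(b) \emph{If a geodesic $\delta$ avoiding $p$, possibly a point, meets both $\gamma$ and $\gamma'$, then $\gamma\sim\gamma'$.} Suppose that the common points of $\gamma$ and $\gamma'$ do not accumulate at $p$. If there is one besides $p$, the first such point cuts off a simple bigon with vertex $p$. If there is none, a minimal subsegment of $\delta$ from $\gamma$ to $\gamma'$ cuts off a simple triangle with vertex $p$. By $(T_2)$, $\gamma$ and $\gamma'$ start in a common piece.

(c) \emph{The relation $\sim$ is transitive.} Let $\gamma\sim\gamma'\sim\gamma''$. If $\gamma'$ starts in a piece, use (a). Otherwise $\gamma$ and $\gamma''$ both meet $\gamma'\setminus\{p\}$, and (b) applies to a subsegment of $\gamma'$.

By (b) and (c), the equivalence class of $[p,x]$ depends only on $x$, and is locally constant on $Y\setminus\{p\}$. If $q=\beta(0)$ were different from $p$, then $U\cup\{q\}$ would be a connected set avoiding $p$. So $\alpha$ would be equivalent to a geodesic $[p,q]\subseteq A$, and would start in $A$ by (a), contrary to the hypothesis. Hence $q=p$. As $U$ is connected, $\alpha\sim\beta$. The last assertion is (a).
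\end{proof}

\section{Relative hyperbolicity via projections}

\begin{defn}[\cite{Si-proj}]\label{aps}
An \emph{almost-projection system} for $\calP$ consists of maps $\pi_P:X\to P$, for $P\in\calP$, such that the following hold for some constant $C$, all $P\in\calP$ and all $x\in X$.
\begin{itemize}
\item[$(AP1)$] $d(x,p)\geq d(x,\pi_P(x))+d(\pi_P(x),p)-C$ for all $p\in P$.
\item[$(AP2)$] $\pi_P$ maps the ball of radius $d(x,P)$ about $x$ to a set of diameter at most $C$.
\item[$(AP3)$] $\diam\pi_P(Q)\leq C$ for all $Q\in\calP\setminus\{P\}$.
\end{itemize}
\end{defn}

We will use $(AP2)$ only for open balls, and prove it for closed ones.

\subsection{Technical lemmas}
Call $\pi:X\to P$ a \emph{projection} to the subset $P\subseteq X$ if $d(x,\pi(x))\leq d(x,P)+1$ for all $x$. For $C\geq1$, a projection is \emph{$C$-contracting} if $d(\pi(x),\pi(y))\leq C$ whenever $d(x,y)\leq d(x,P)$.

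\begin{lemma}\label{gate}
Let $\pi:X\to P$ be a $C$-contracting projection and $\gamma$ a geodesic from $x$ to $y$.
\begin{enumerate}
\item If $d(\gamma,P)\geq 2C$, then $d(\pi(x),\pi(y))\leq 8C$.
\item If $\gamma$ meets $N_{2C}(P)$, then its first and last points in $N_{2C}(P)$ are within $11C$ of $\pi(x)$ and $\pi(y)$, respectively.
\end{enumerate}
In particular, $\diam(\gamma\cap N_{2C}(P))$ and $d(\pi(x),\pi(y))$ differ by at most $22C$.
\end{lemma}

\begin{proof}
(1) Set $e=d(\pi(x),\pi(y))$ and $m=d(x,y)-d(x,P)-d(y,P)$, so that $m\leq e+2$. If $m\leq0$, then some point is within $d(x,P)$ of $x$ and within $d(y,P)$ of $y$, so $e\leq 2C$. Otherwise, cut $\gamma$ into an initial segment of length $d(x,P)$, a final segment of length $d(y,P)$, and at most $m/(2C)+1$ segments of length at most $2C$. The endpoints of each segment project within $C$ of each other. Hence $e\leq 3C+m/2\leq 4C+e/2$.

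(2) Let $u$ be the first point. Either $u=x$ or (1) applies to $[x,u]\subseteq\gamma$. So $d(u,\pi(x))\leq d(u,\pi(u))+8C\leq 11C$. The last point is handled symmetrically.
\end{proof}

The next definition allows us to treat elements of $\calP$ and transverse geodesics at the same time.

\begin{defn}
For $D\geq1$, a set $P\subseteq X$ is \emph{$D$-admissible} if either $P\in\calP$, or $P$ is a geodesic segment and
\begin{equation}\label{adm}
d(x,y)\leq d(x,Q)+d(y,Q)+D\quad\text{for all }x,y\in P,\ Q\in\calP.
\end{equation}
A \emph{leg} of $P$ is a concatenation $\alpha$ of at most two geodesics, parametrized by length, with $\alpha(0)\in P$ and $d(\alpha(t),P)\geq t/3-1$ for all $t$. Two legs $\alpha,\beta$ are \emph{linked} if there are times $s,t$ and a set $Q$, either a single point or an element of $\calP\setminus\{P\}$, such that
$$d(\alpha(s),Q)\leq s/4\quad\text{and}\quad d(\beta(t),Q)\leq t/4.$$
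\end{defn}

\begin{prop}\label{key}
Let $X$ be asymptotically tree-graded with respect to $\calP$. There is $C\geq 1$ such that $d(\alpha(0),\beta(0))\leq CD$ for all $D\geq 1$ and all linked legs $\alpha,\beta$ of a $D$-admissible set.
\end{prop}

\begin{proof}
Otherwise there are $D_n$-admissible sets $P_n$ with linked legs $\alpha_n,\beta_n$ such that $d(\alpha_n(0),\beta_n(0))\geq nD_n$. Choose $Q_n$ linking them at times $s_n,t_n$, with $s_n+t_n$ within $1$ of the infimum over all such choices. Set
$$r_n=s_n+t_n+d(\alpha_n(0),\beta_n(0)),\qquad Y=C(X,(\alpha_n(0)),(r_n)).$$
Let $A=\lim P_n$ and $B=\lim Q_n$. If almost every $P_n$ is in $\calP$, then $A$ is a piece. If not, then $A$ is a geodesic segment, ray or line, and it meets each piece in at most one point, by \eqref{adm} and $D_n=o(r_n)$. We then add $A$ to the pieces, and $Y$ remains tree-graded. In both cases $B$ is a point or a piece, and $A\cap B$ has at most one point.

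The legs, stopped at times $s_n$ and $t_n$, converge to paths $\alpha:[0,s]\to Y$ and $\beta:[0,t]\to Y$. Each begins in $A$ and consists of at most two geodesics, and
\begin{equation}\label{one}
s+t+d(\alpha(0),\beta(0))=1.
\end{equation}
We have $d(\alpha(u),A)\geq u/3$ for all $u$, and $d(\alpha(s),B)\leq s/4$. So if $s=0$, then $\alpha(0)\in A\cap B$. If $s>0$, then a shortest geodesic from $\alpha(s)$ to $B$ avoids $A$, and $\alpha((0,s])$ lies in a component of $Y\setminus A$ that meets $B$. The same holds for $\beta$.

\emph{Case 1: $A\cap B=\emptyset$.} Then $s,t>0$. As $B$ is connected, $\alpha$ and $\beta$ enter the same component of $Y\setminus A$. Apply Lemma \ref{germ} to their initial geodesic segments. We get $0<u<\min\{s,t\}$ such that $\alpha(u)$ and $\beta(u)$ coincide or lie in a common piece, which is not $A$ since $\alpha(u)\notin A$. In other words, both lie in $\lim Q'_n$, where $Q'_n$ is a point or an element of $\calP\setminus\{P_n\}$. For almost every $n$, the set $Q'_n$ links the legs at times $ur_n,ur_n$.

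\emph{Case 2: $A\cap B=\{p\}$.} If $s=t=0$ then $\alpha(0)=p=\beta(0)$, against \eqref{one}. So we may assume $s>0$. The component of $Y\setminus A$ entered by $\alpha$ contains a point $b\in B$. Thus $B$ is a piece, and a geodesic $[p,b]\subseteq B$ lies in that component except for $p$. By Lemma \ref{germ}, $\alpha(u)\in B$ for some $0<u<s$. For almost every $n$, the set $Q_n$ links the legs at times $ur_n,t_n$.

In both cases we have decreased $s_n+t_n$ by a definite multiple of $r_n$. Since $r_n\to\infty$, this contradicts the choice of $s_n,t_n$.
\end{proof}

\begin{cor}\label{contr}
Let $X$ and $C$ be as in Proposition \ref{key}, and let $\pi$ be any projection to a $D$-admissible set $P$. Then $\pi$ is $CD$-contracting, and $\diam\pi(Q)\leq CD$ for all $Q\in\calP\setminus\{P\}$.
\end{cor}

\begin{proof}
For every $x$ the geodesic $[\pi(x),x]$ is a leg, because its point at time $t$ is at distance at least $t-1$ from $P$. If $x,y\in Q$, then $Q$ links the legs $[\pi(x),x]$ and $[\pi(y),y]$. This proves the second assertion.

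Now let $d(x,y)\leq d(x,P)$ and set $l=d(\pi(y),y)$. If $w\in[y,x]$ is at distance $v$ from $y$, then
$$d(w,P)\geq l-1-v\quad\text{and}\quad d(w,P)\geq d(x,P)-d(x,w)\geq v,$$
so $3d(w,P)\geq l+v-1$. Hence $[\pi(y),y]$ followed by $[y,x]$ is a leg, and the point $x$ links it to $[\pi(x),x]$.
\end{proof}

\begin{cor}\label{segment}
Let $X$ and $C$ be as in Proposition \ref{key}, let $D\geq1$ and set $E=25C^2D$. Let $J$ be a geodesic segment with $\diam(J\cap N_{2C}(Q))\leq D$ for all $Q\in\calP$. Then any closest point projection $\pi_J$ to $J$ is $E$-contracting, and $\diam\pi_J(Q)\leq E$ for all $Q\in\calP\setminus\{J\}$.
\end{cor}

\begin{proof}
Let $x,y\in J$ and $Q\in\calP$. By Corollary \ref{contr}, any projection $\pi_Q$ to $Q$ is $C$-contracting. So $d(\pi_Q(x),\pi_Q(y))\leq D+22C$ by Lemma \ref{gate}, and $d(x,y)\leq d(x,Q)+d(y,Q)+D+22C+2$. Thus $J$ is $25CD$-admissible, and Corollary \ref{contr} applies to it.
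\end{proof}

\subsection{Main result}
A triangle is \emph{$\delta$-thin} if each side lies in the $\delta$-neighborhood of the union of the other two.

\begin{defn}[\cite{Si-proj}]\label{atf}
A geodesic triangle is \emph{$\calP$-almost-transverse with constants $K,D$} if $\diam(\gamma\cap N_K(P))\leq D$ for all its sides $\gamma$ and all $P\in\calP$. The collection $\calP$ is \emph{asymptotically transverse-free} if there are $\lambda,\sigma$ such that, for all $K\geq\sigma$ and $D\geq1$, every such triangle is $\lambda D$-thin.
\end{defn}

\begin{thm}[Sisto]\label{main}
For a geodesic metric space $X$ and a collection $\calP$ of non-empty subsets of $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is asymptotically tree-graded with respect to $\calP$.
\item $\calP$ is asymptotically transverse-free and admits an almost-projection system.
\end{enumerate}
\end{thm}

\begin{proof}
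$(2)\Rightarrow(1)$: Let $Y=C(X,(p_n),(r_n))$, and call pieces the non-empty limits of elements of $\calP$. Let $A=\lim P_n$ be a piece. For $x=\lim x_n\in Y$, property $(AP1)$ shows that $\pi_A(x)=\lim\pi_{P_n}(x_n)$ exists in $A$ and satisfies
$$d(x,a)=d(x,\pi_A(x))+d(\pi_A(x),a)\quad\text{for all }a\in A.$$
Hence $\pi_A(x)$ is the unique point of $A$ closest to $x$, so $\pi_A$ is well defined and fixes $A$. The same equality shows that $\pi_A$ is continuous at points of $A$. By $(AP2)$ it is locally constant off $A$. Therefore
\begin{equation}\label{const}
\pi_A\text{ is constant along every path whose interior avoids }A.
\end{equation}
It follows that an arc with endpoints in $A$ lies in $A$, since otherwise some subarc would join distinct points of $A$ and violate \eqref{const}. In particular $A$ is a geodesic subset, and it contains every simple triangle that meets it in two points. If $B=\lim Q_n$ is a piece with $Q_n\neq P_n$ for almost every $n$, then $\pi_A(B)$ is a point by $(AP3)$, and it contains $A\cap B$. This proves $(T_1)$.

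To prove $(T_2)$, it remains to rule out a simple triangle $\Delta$ that meets each piece in at most one point. By \eqref{const}, each $\pi_A$ is constant on $\Delta$. So $d(x,y)\leq d(x,A)+d(y,A)$ for $x,y\in\Delta$, and consequently no geodesic from $x$ to $y$ contains two points of a piece.

Fix a representative $(x_n)$ of each $x\in\Delta$. For each pair $x,y\in\Delta$ fix geodesics $[x_n,y_n]$, and let $\gamma_{xy}$ be their limit. With $\sigma$ as in Definition \ref{atf}, we have
$$\sup_{P\in\calP}\diam\big([x_n,y_n]\cap N_\sigma(P)\big)=o(r_n),$$
as otherwise some piece would contain two points of $\gamma_{xy}$. Hence, for all $x,y,z\in\Delta$, the triangles with vertices $x_n,y_n,z_n$ are $o(r_n)$-thin, and
\begin{equation}\label{tripod}
\gamma_{xy}\subseteq\gamma_{xz}\cup\gamma_{zy}.
\end{equation}
Suppose that $z$ lies on a side of $\Delta$ with endpoints $x,y$. The point $w\in\gamma_{xy}$ with $d(x,w)=d(x,z)$ also has $d(w,y)=d(z,y)$. By \eqref{tripod} it lies on $\gamma_{xz}$ or on $\gamma_{zy}$, and either way $w=z$. So that side is $\gamma_{xy}$. Applying \eqref{tripod} to the vertices of $\Delta$, we find that each side lies in the union of the other two. This is impossible for a simple triangle.

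\smallskip
$(1)\Rightarrow(2)$: Let $C$ be as in Proposition \ref{key}, and choose a projection $\pi_P$ to each $P\in\calP$. Corollary \ref{contr}, with $D=1$, gives $(AP2)$ with constant $2C$ and $(AP3)$ with constant $C$. By Lemma \ref{gate}(2), a geodesic from $x$ to $p\in P$ passes within $11C$ of $\pi_P(x)$. This gives $(AP1)$ with constant $22C$.

Consider now a geodesic triangle with vertices $a,b,c$ that is $\calP$-almost-transverse with constants $K\geq2C$ and $D\geq 1$. Set $E=25C^2D$. We claim that each $z\in[a,b]$ is within $11E$ of another side. We may assume $d(z,a),d(z,b)\geq 9E$. Let $J\subseteq[a,b]$ be the segment of length $18E$ with midpoint $z$. By Corollary \ref{segment}, $\pi_J$ is $E$-contracting. The points $\pi_J(a)$ and $\pi_J(b)$ are the endpoints of $J$, so one of them, say $\pi_J(a)$, is at distance at least $9E$ from $\pi_J(c)$. By Lemma \ref{gate}(1), the side $[a,c]$ meets $N_{2E}(J)$, and hence passes within $11E$ of $z$. Thus Definition \ref{atf} holds with $\sigma=2C$ and $\lambda=275C^2$.
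\end{proof}

\section{Distance formula}

Let $X$ be a Cayley graph of the relatively hyperbolic group $G$, and $\calP$ the collection of peripheral left cosets. The graph $\hat G$ is $X$ with an extra edge between any two distinct vertices in a common element of $\calP$. Let $C$ be as in Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{distform}]
Let $L\geq204C$. Fix a geodesic $\gamma$ from $x$ to $y$ in $X$, and write $d_P=d(\pi_P(x),\pi_P(y))$. Call $P$ \emph{large} if $d_P>L$, and let $S$ be the sum of $d_P$ over all large $P$. Let $I_P$ be the smallest, possibly empty, subsegment of $\gamma$ containing $\gamma\cap N_{2C}(P)$. By Corollary \ref{contr} and Lemma \ref{gate}, its length differs from $d_P$ by at most $22C$.

\emph{Lower bound for $d(x,y)$.} Let $w\in I_P$. Moving from $w$ along $\gamma$ in either direction, we first meet $N_{2C}(P)$ within $11C$ of $\pi_P(w)$. So one of these two points is within $11C$ of $w$, and $d(w,P)\leq13C$. If also $w\in I_Q$ with $Q\neq P$, then $d(\pi_Q(w),P)\leq 26C$, so $w\in N_{39C}(\pi_P(Q))$. Since $\diam\pi_P(Q)\leq C$, the segment $I_P\cap I_Q$ has length at most $79C$.

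For each large $P$, remove $40C$ from both ends of $I_P$. The resulting segments are disjoint and have lengths at least $d_P-102C\geq d_P/2$. Hence $S\leq2d(x,y)$. Also, $d_{\hat G}(x,y)\leq d(x,y)$.

\emph{Upper bound for $d(x,y)$.} Set $D=L+22C$ and $E=25C^2D$. Cut $\gamma$ into segments of length $30E$ and one shorter remainder. The segments that meet $I_P$, for a given large $P$, have total length at most $d_P+22C+60E\leq62Ed_P$. Call a segment of length $30E$ \emph{free} if it meets no such $I_P$. Corollary \ref{segment} applies to every free segment. We will show that there are at most $k+1$ of them, where $k=d_{\hat G}(x,y)$. This completes the proof, as then
$$d(x,y)\leq62ES+30E(k+2).$$

Let $x=x_0,\dots,x_k=y$ be the vertices of a geodesic in $\hat G$, and let $J$ be free. We have $d(\pi_J(x_i),\pi_J(x_{i+1}))\leq E$ for all $i$. Indeed, Corollary \ref{segment} gives this if the two vertices lie in a common coset, or if they are adjacent in $X$ and $d(x_i,J)\geq1$. In the remaining case the distance is at most $4$. Since $\pi_J(x_0)$ and $\pi_J(x_k)$ are the endpoints of $J$, some $w=x_i$ projects within $E$ of the midpoint of $J$.

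Let $v\in\gamma$ lie outside the interior of $J$. Then both $v$ and $\pi_J(v)$ are at distance at least $14E$ from $\pi_J(w)$. By Lemma \ref{gate}, $[w,v]$ contains a point $u\in N_{2E}(J)$ within $11E$ of $\pi_J(w)$. So
$$d(w,v)=d(w,u)+d(u,v)\geq(d(w,J)-2E)+3E>d(w,J).$$
Thus the points of $\gamma$ closest to $w$ lie in the interior of $J$. Distinct free segments therefore give distinct vertices among $x_0,\dots,x_k$.
\end{proof}

\end{document}
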